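\documentclass[aps,11pt,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vs}{\vec\sigma}

\begin{document}
\title{Decoherence temperature of spin-$1/2$ Heisenberg antiferromagnets,\\ from trimers to arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decoherence temperature $T_c$, above which the thermal state is a mixture of product states, is studied for spin-$1/2$ Heisenberg magnets of any size. For bipartite antiferromagnets whose two sublattices carry total exchange $a$ and $b$ per spin, a family that contains the trimer, it is proved that $T_c=(1+o(1))\,a/[2\ln(a/b)]$ as $a/b\to\infty$, uniformly in the size and geometry of the lattice. This is lower, by an unbounded factor, than the temperatures at which separability was previously guaranteed. It is also proved that every spin-$1/2$ Heisenberg magnet, frustrated or not, is entangled below $1.629$ times its antiferromagnetic Curie--Weiss temperature. Finally, an optimal bound on pair entanglement is derived, and the Hilbert--Schmidt measure of the whole trimer is computed, which corrects the decoherence temperatures reported for two Cu(II) compounds.
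\end{abstract}

\maketitle

\section{Introduction}

Entanglement entered physics with Einstein, Podolsky and Rosen \cite{EPR} and with Schr\"odinger \cite{Sch}. More recently it has been looked for in ordinary magnets at nonzero temperature \cite{ABV}, where it can be certified once the energy \cite{Toth} or the susceptibility \cite{WVB} of the sample is known. Del Cima, Franco and da Silva \cite{DFS} proposed to quantify it, in the antiferromagnetic Heisenberg trimer, by the Hilbert--Schmidt distance to the separable states. They found a decoherence temperature proportional to the exchange constant, and conjectured that exchange protects entanglement against heating.

Much has since been learned about large systems. Bakshi, Liu, Moitra and Tang \cite{BLMT} proved that thermal states of local Hamiltonians are fully separable above a temperature independent of the size. Putterman, Zlokapa and Cotler \cite{PZC} found the optimal scaling of this temperature, and Kiani \cite{Kiani} the optimal constant for Pauli Hamiltonians. However, these bounds are optimal only for the worst Hamiltonian in a class, and they do not say where the entanglement of a given magnet disappears. In the other direction, entanglement has been established in particular models, such as a bipartite Heisenberg antiferromagnet made of two collective spins \cite{HS}. For a spin $1/2$ coupled to a single spin $s$, the threshold grows as $s/\ln s$ \cite{Schl,WW}.

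Here the decoherence temperature $T_c$ of the whole system is located for entire families of lattices ($k_{\rm B}=1$ throughout). The main result concerns bipartite antiferromagnets in which the couplings of each spin add up to $a$ on one sublattice and to $b\le a$ on the other. With $r=a/b$,
\begin{equation}\label{main}
2\ln r-8\ln\ln r-O(1)\;\le\;\frac{a}{T_c}\;\le\;2\ln(1+r)+2\qquad(r\to\infty),
\end{equation}
where the $O(1)$ term is bounded independently of the lattice and its size. The theorems of \cite{BLMT,PZC,Kiani} bound $a/T_c$ from below only by a constant. The second result holds for any couplings whatsoever:
\begin{equation}\label{CW}
T_c\ \ge\ \frac{\Theta}{2(1-\ln2)}\simeq1.629\,\Theta ,
\end{equation}
where $\Theta$ is the Curie--Weiss temperature, counted as positive for antiferromagnets.

The paper is arranged as follows. Section~\ref{sec:ent} introduces the measure and proves (\ref{CW}) and the right-hand inequality of (\ref{main}). Section~\ref{sec:sep} proves the left-hand inequality, by constructing a separable decomposition. Section~\ref{sec:tri} returns to pairs and trimers, and to the compounds of \cite{DFS}. Section~\ref{sec:con} concludes.

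\section{Measuring the entanglement of a Heisenberg magnet}\label{sec:ent}

A set $V$ of $N$ spins $\vec S_v=\vs_v/2$ is described by
\begin{equation}
H=\sum_{v<w}J_{vw}\,\vec S_v\cdot\vec S_w,\qquad \rho=\frac{e^{-\beta H}}{\Tr e^{-\beta H}},\qquad\beta=\frac1T .
\end{equation}
The couplings are real, and $J_{vw}>0$ is antiferromagnetic (the sign is opposite to that of \cite{DFS}). Define
\begin{equation}
\Theta=\frac1{2N}\sum_{v<w}J_{vw},\qquad J_v=\sum_w|J_{vw}|,\qquad J_{\max}=\max_vJ_v .
\end{equation}
A state is separable if it is a mixture of products of one-spin states. The measure \cite{WT,DFS} and the decoherence temperature are
\begin{equation}
\mathcal E(\rho)=\min_{\rho_s\ \rm separable}\sqrt{\Tr(\rho-\rho_s)^2},\qquad
T_c=\sup\{T:\mathcal E(\rho)>0\}.
\end{equation}

The best general upper bound on $T_c$ follows from Corollary 1.2 of \cite{Kiani}. Suppose that the Pauli terms of a Hamiltonian act on at most $k$ qubits each, and that the absolute coefficients of the terms on any one qubit add up to at most $h$. Then the thermal state is separable for $\beta kh\le1/(2e)$. With $k=2$ and $h=3J_{\max}/4$, this gives
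\begin{equation}\label{kiani}
T_c\le3e\,J_{\max}.
\end{equation}

Lower bounds will be obtained from the one eigenstate known for every choice of couplings. The state $|\vec m\rangle^{\otimes N}$, with all spins along the unit vector $\vec m$, has energy $N\Theta/2$. Averaging over $\vec m$ with the normalized uniform measure gives
\begin{equation}
F=\int d\vec m\,\big(|\vec m\rangle\langle\vec m|\big)^{\otimes N}=\frac{P}{N+1},
\end{equation}
where $P$ projects on the symmetric subspace. In a pure product state with Bloch vectors $\vec s_v$, Jensen's inequality gives
\begin{equation}\label{jensen}
\langle F\rangle=\int d\vec m\prod_v\frac{1+\vec m\cdot\vec s_v}{2}\ \ge\ \exp\Big(N\int_0^1\ln t\,dt\Big)=e^{-N},
\end{equation}
because each factor is uniformly distributed on $[0,1]$. By linearity, the same bound holds in every separable state. On the other hand, $\Tr H=0$ implies $\Tr e^{-\beta H}\ge2^N$, so that $\Tr\rho F\le2^{-N}e^{-\beta N\Theta/2}$. Therefore, whenever $\rho=\lambda\rho_s+(1-\lambda)\rho'$ with $\rho_s$ separable and $\rho'$ a state,
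\begin{equation}\label{weight}
\lambda\le\exp\Big[-N\Big(\frac{\Theta}{2T}-1+\ln2\Big)\Big].
\end{equation}
For $T<\Theta/[2(1-\ln2)]$ the right side is less than one, and (\ref{CW}) is proved. At these temperatures, moreover, the largest separable fraction of $\rho$ is exponentially small in $N$.

In an antiferromagnet whose spins all have the same $J_v$, one has $J_{\max}=4\Theta$. Then (\ref{CW}) and (\ref{kiani}) give
\begin{equation}\label{homog}
1.629\,\Theta\le T_c\le12e\,\Theta ,
\end{equation}
whatever the dimension, the range of the couplings or the frustration.

A second bound is better suited to inequivalent sites. Divide $V$ into two nonempty sets $A$ and $B$. Let $\Gamma$ be the linear map that changes the sign of every $\vs_j$ with $j\in B$ in the Pauli expansion of an operator. It is the partial transposition followed by a unitary on $B$, and $\Tr(X^\Gamma Y)=\Tr(XY^\Gamma)$. Let $Q=P_A\otimes P_B$ project on the states that are symmetric within $A$ and within $B$. Then $Q\ge P$ and $Q^\Gamma=Q$.

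Now $P=QPQ$ is the average of $Q\pi Q$ over all permutations $\pi$ of the spins. If $\pi$ carries $k$ sites out of $A$, then $Q\pi Q=QX_kQ$, where $X_k$ is a product of $k$ disjoint swaps between $A$ and $B$. The fraction of permutations with $k=0$ is $\binom{N}{|A|}^{-1}$. Since $\Gamma$ turns each of these swaps into twice a singlet projector, $(QX_kQ)^\Gamma=QX_k^\Gamma Q\ge0$. Hence
\begin{equation}
\Big[\binom N{|A|}P-Q\Big]^\Gamma\ge0 ,
\end{equation}
which is an operator form of Bombieri's inequality \cite{BBEM}. If $\rho^\Gamma\ge0$, it follows that
\begin{equation}
\binom N{|A|}\Tr\rho P\ \ge\ \Tr\rho Q=\Tr\rho^\Gamma Q\ \ge\ \Tr\rho^\Gamma P=\Tr\rho P^\Gamma .
\end{equation}
Since $\rho$ is rotation invariant and $P=(N+1)F$, this reads
\begin{equation}
\langle\uparrow_A\downarrow_B|e^{-\beta H}|\uparrow_A\downarrow_B\rangle\le\binom N{|A|}e^{-\beta N\Theta/2}.
\end{equation}
The mean energy of $|\uparrow_A\downarrow_B\rangle$ is $[N\Theta-J(A,B)]/2$, where $J(A,B)=\sum_{i\in A,j\in B}J_{ij}$. By Jensen's inequality, the left side is at least $e^{-\beta[N\Theta-J(A,B)]/2}$. Thus $\rho^\Gamma$ has a negative eigenvalue, and $\rho$ is entangled \cite{Peres}, whenever
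\begin{equation}\label{cut}
T<\frac{J(A,B)}{2\ln\binom N{|A|}} .
\end{equation}

For the bipartite antiferromagnets of (\ref{main}), take $A$ to be the sublattice with total exchange $a$ per spin. Then $J(A,B)=a|A|=b|B|$, so $N=(1+r)|A|$ and $\binom N{|A|}\le[e(1+r)]^{|A|}$. The state is therefore entangled for $a/T>2\ln(1+r)+2$. This is the right-hand inequality of (\ref{main}), and it holds for every $r\ge1$.

\section{Separability and lattices with two coordination numbers}\label{sec:sep}

It will now be shown that (\ref{cut}) is asymptotically exact for these lattices. The argument allows couplings of both signs, and frustration. The sites of $A$ will be called hubs. Suppose that, for some $a\ge b>0$,
\begin{equation}\label{hyp}
\sum_{j\in B}|J_{ij}|\le a,\quad\sum_{i'\in A}|J_{ii'}|\le b\quad(i\in A),\qquad\quad J_j\le b\quad(j\in B).
\end{equation}
Put $r=a/b$ and $\alpha=\beta a/4$. The statement to be proved is that \emph{$\rho$ is separable whenever}
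\begin{equation}\label{cond}
\alpha(2+\alpha)e^{\alpha}\le\frac{\sqrt r}{4400}.
\end{equation}

The spins of $B$ will be replaced, one after another, by classical vectors, in the spirit of the pinning of \cite{BLMT}. Each hub then feels a strong classical field, which is treated exactly. The remainder is controlled by a polymer expansion, as was done for other separability problems in \cite{Kiani,KYL}. That weak couplings tolerate logarithmically large external fields is known from \cite{KH,BT}. The difficulty here is that the fields are produced by quantum spins, and the standard replacement $\vs\to3\vec s$ triples them. The new ingredient is a replacement that removes this factor.

Write $\beta H=\sum_{v<w}K_{vw}\vs_v\cdot\vs_w$, with $K_{vw}=\beta J_{vw}/4$, and set
\begin{equation}
\gamma=\frac\alpha r,\qquad p=\frac1{2+\alpha},\qquad R=\frac2p\ge4,\qquad\kappa=\alpha+\ln3 .
\end{equation}
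Then (\ref{cond}) gives
\begin{equation}\label{small}
R\sqrt{\alpha\gamma}\le\frac1{2200},\qquad Re^\kappa\sqrt{\alpha\gamma}\le\frac1{729}.
\end{equation}

\subsection{The classical fields}

Let $\vec s$ be uniform on the unit sphere, let $\E$ denote the average, and let $\tr=\frac12\Tr$ on one spin. Every $2\times2$ matrix $X$ satisfies \cite{Braun}
\begin{equation}\label{frame}
X=\E\,\big[(1+\vec s\cdot\vs)\,\tr\{(1+3\vec s\cdot\vs)X\}\big].
\end{equation}
For a unit vector $\vec m$, define
\begin{equation}
\vec d_{\vec m}(\vec s)=3\,[\vec s-(\vec s\cdot\vec m)\vec m]+c(\vec s\cdot\vec m)\,\vec m,\qquad
c(t)=\begin{cases}-1/p,&t<-1+2p,\\ 1/(1-p),&t\ge-1+2p.\end{cases}
\end{equation}
Since $t=\vec s\cdot\vec m$ is uniform on $[-1,1]$, one has $\E\,c(t)=0$ and $\E\,tc(t)=1$. Consequently
\begin{equation}\label{dprop}
\E\,\big[(1+\vec s\cdot\vs)\,\vec d_{\vec m}\big]=\vs,\qquad
\vec m\cdot\vec d_{\vec m}\le\frac1{1-p},\qquad
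|\vec d_{\vec m}|\le\sqrt{9+p^{-2}}\le R .
\end{equation}
So $\vec d_{\vec m}$ represents the spin as faithfully as $3\vec s$ does. Its component along $\vec m$ may be large and negative, but it is never much larger than one.

Number the sites of $B$ as $j=1,\dots,|B|$, and attach independent uniform vectors $\vec s_j$ to them. For each hub $i$, put $\vec k_i^{(0)}=0$ and
\begin{equation}
\vec k_i^{(j)}=\vec k_i^{(j-1)}+K_{ij}\vec d_{ij},\qquad\vec d_{ij}=\vec d_{\vec m}(\vec s_j).
\end{equation}
Here $\vec m$ is the direction of $K_{ij}\vec k_i^{(j-1)}$, or a fixed direction if this vector vanishes. Note that $\vec m$ depends only on $\vec s_1,\dots,\vec s_{j-1}$. By (\ref{dprop}),
\begin{equation}
|\vec k_i^{(j)}|^2\le|\vec k_i^{(j-1)}|^2+2|\vec k_i^{(j-1)}|\frac{|K_{ij}|}{1-p}+R^2K_{ij}^2 .
\end{equation}
Induction on $j$ then gives
\begin{equation}
|\vec k_i^{(j)}|\le\frac1{1-p}\sum_{l\le j}|K_{il}|+R\Big(\sum_{l\le j}K_{il}^2\Big)^{1/2}.
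\end{equation}
Since $|K_{il}|\le\gamma$ and $\alpha/(1-p)\le\alpha+1$, the final field $\vec k_i=\sum_{j\in B}K_{ij}\vec d_{ij}$ obeys
\begin{equation}\label{field}
|\vec k_i|\le\alpha+1+R\sqrt{\alpha\gamma}\le\kappa
\end{equation}
for \emph{every} choice of the vectors $\vec s_j$.

\subsection{An exact decomposition}

The vectors $\vec d_{ij}$ must stand for $\vs_j$ only in those terms of the series of $e^{-\beta H}$ where the spin $j$ occurs exactly once. This is arranged with a formal variable $\eta$ satisfying $\eta^2=0$.

To each $j\in B$ attach the algebra of pairs $(X,x+y\eta)$, where $X$ is a $2\times2$ matrix, $x,y\in\mathbb C$, and the product is componentwise. Its unit is $(1,1)$. It carries the submultiplicative norm $\max(\|X\|,|x|+|y|)$ and the involution $(X,x+y\eta)^*=(X^\dagger,\bar x+\bar y\eta)$. Define a linear functional and some self-adjoint elements by
\begin{equation}
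\varphi_j(X,x+y\eta)=\tr\{(1+3\vec s_j\cdot\vs)X\}+y,\qquad
\vec M_j=(\vs,0),\qquad\vec M_{ij}=\big(\vs,(\vec d_{ij}-3\vec s_j)\eta\big).
\end{equation}
Then $\varphi_j(1)=1$ and $\varphi_j(\vec M_{ij})=\vec d_{ij}$. In the tensor product of these algebras with the operators of the hubs, let
\begin{equation}
\hat H=\sum_{i<i'\in A}K_{ii'}\,\vs_i\cdot\vs_{i'}+\sum_{i\in A,\,j\in B}K_{ij}\,\vs_i\cdot\vec M_{ij}+\sum_{j<j'\in B}K_{jj'}\,\vec M_j\cdot\vec M_{j'} .
\end{equation}

Consider a word in the components of the $\vec M$'s of one site $j$. Apply $\varphi_j$, multiply by $1+\vec s_j\cdot\vs_j$, and average over $\vec s_j$ with the earlier vectors fixed. The outcome is the same word in the components of $\vs_j$. Indeed, for a single letter from $\vec M_{ij}$ this is (\ref{dprop}). Every other word has $y=0$, and (\ref{frame}) applies. Expanding the exponential and averaging from the last site of $B$ to the first therefore gives
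\begin{equation}\label{dec1}
e^{-\beta H}=\E\Big[\Big(\bigotimes_{j\in B}\varphi_j\Big)(e^{-\hat H})\otimes\bigotimes_{j\in B}(1+\vec s_j\cdot\vs_j)\Big].
\end{equation}

Now write $\hat H=H_0+W$, with $H_0=\sum_{i\in A}\vec k_i\cdot\vs_i$. Thus $W$ is $\hat H$ with each $\vec M_{ij}$ replaced by $\vec M_{ij}-\vec d_{ij}$. Attach independent uniform vectors $\vec s_i$ to the hubs as well, and put $\varphi_i(X)=\tr\{(1+3\vec s_i\cdot\vs)X\}$. For $U\subseteq V$, let $W_U$ consist of the terms of $W$ that have both sites in $U$, and define
\begin{equation}
Z(U)=\Big(\bigotimes_{v\in V}\varphi_v\Big)\big(e^{H_0/2}\,e^{-H_0-W_U}\,e^{H_0/2}\big).
\end{equation}
This number is real, since the functionals respect the involution and the argument is self-adjoint. In (\ref{dec1}), take out a factor $e^{-H_0/2}$ on each side of $e^{-\hat H}$, and apply (\ref{frame}) to every hub in what remains. With $g_i=e^{-\vec k_i\cdot\vs_i/2}$, the result is
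\begin{equation}\label{dec2}
e^{-\beta H}=\E\Big[Z(V)\,\bigotimes_{i\in A}g_i(1+\vec s_i\cdot\vs_i)g_i\otimes\bigotimes_{j\in B}(1+\vec s_j\cdot\vs_j)\Big].
\end{equation}
All the one-spin factors are positive semidefinite, and the separable operators form a closed convex cone. So it remains to show that $Z(V)>0$ for every choice of the vectors. These are fixed from now on.

\subsection{Positivity of the weight}

The argument of the functionals in $Z(U)$ is the time-ordered exponential of $-e^{\tau H_0}W_Ue^{-\tau H_0}$ over $-\frac12\le\tau\le\frac12$. Call each factor in its Dyson series a bond. Let $z(n)$ be the total contribution of the terms with $n_{vw}$ bonds on each pair $\{v,w\}$, so that $n$ is a multigraph. Let $C(n)$ be the set of sites it touches. These contributions have three properties.

First, $z(n)$ is the product of the contributions of the connected components of $n$. This is because bonds on disjoint sites commute, and the functional is a product with $\varphi_v(1)=1$.

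Second, $z(n)=0$ if some $j\in B$ has exactly one bond and that bond leads to a hub, because $\varphi_j(\vec M_{ij}-\vec d_{ij})=0$. Multigraphs without such a site will be called admissible.

Third, (\ref{field}) bounds each component of $e^{\tau H_0}\vs_ie^{-\tau H_0}$ in norm by $e^\kappa$. Each component of $\vec M_{ij}-\vec d_{ij}$ has norm at most $2R+3\le3R$, and each $\varphi_v$ has norm at most $4$. Since a bond is a sum of three products of one-site elements,
\begin{equation}\label{zn}
|z(n)|\le4^{|C(n)|}\prod_{v<w}\frac{u_{vw}^{n_{vw}}}{n_{vw}!},\qquad
u_{vw}=\begin{cases}3e^{2\kappa}|K_{vw}|,&v,w\in A,\\ 9Re^\kappa|K_{vw}|,&\text{otherwise.}\end{cases}
\end{equation}

By (\ref{hyp}), the weights $u_{vw}$ at a site of $B$ add up to at most $\epsilon=9Re^\kappa\gamma$. At a hub, those leading to $B$ add up to at most $L=9Re^\kappa\alpha$, and those leading to other hubs to at most $\epsilon'=3e^{2\kappa}\gamma$. The number $L$ need not be small, but
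\begin{equation}\label{eps}
L\epsilon\le\frac1{6561},\qquad\epsilon\le\frac1{81},\qquad\epsilon'\le\frac1{100}.
\end{equation}
The first inequality is (\ref{small}), and the second follows from it because $\epsilon\le L$. For the third, (\ref{cond}) gives $\alpha e^\alpha\le\sqrt r/8800$, and hence $e^\alpha\le1+\alpha e^\alpha\le2\sqrt r$. So $\epsilon'=27\alpha e^{2\alpha}/r\le54/8800$.

The key estimate is that, for every site $v$,
\begin{equation}\label{KP}
\sum_{\substack{n\ \text{connected, admissible}\\ v\in C(n)}}8^{|C(n)|}\prod_{x<y}\frac{u_{xy}^{n_{xy}}}{n_{xy}!}\le1 .
\end{equation}
To prove it, explore $n$ by marking $v$ as reached and visiting it. A visit to a site $x$ has two stages.
\begin{enumerate}
\item[(i)] Record all unrecorded bonds at $x$, except, if $x$ is a hub, those leading to $B$. Mark as reached, and make children of $x$, those of their ends that had not yet been reached. Then visit these children in turn.
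\item[(ii)] If $x$ is a hub, repeat the following while an unreached $j\in B$ is bonded to $x$. Record one bond $\{x,j\}$, mark $j$ as reached and as a child of $x$, and visit $j$ at once.
\end{enumerate}
Each site of $C(n)$ is reached once, and each bond is recorded once. A site entered in stage (ii) had no recorded bond before. By admissibility, it therefore records at least one bond in its own stage (i).

This encodes $n$ injectively as a rooted tree, decorated by the multiplicities recorded at each stage. Where stage (i) records bonds to a site already reached, hang a childless copy of that site on the tree. Give each node the weight $8$, and each batch of $m$ bonds on one pair the weight $u^m/m!$. The weight of the tree is then at least the term of $n$ in (\ref{KP}). It suffices to sum over all such trees, without requiring their sites to be distinct.

Suppose that, up to some depth, the trees with any given root have total weight at most $9$. This is true at depth zero. One level deeper, a pair treated in stage (i) contributes at most $1+9(e^u-1)\le e^{9u}$. A root in $B$ thus gives at most $8e^{9\epsilon}$. If it must record at least one bond, it gives at most $8(e^{9\epsilon}-1)\le80\epsilon$. A hub therefore gives at most
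\begin{equation}
8e^{9\epsilon'}\prod_{j\in B}(1+80\epsilon\,u_{xj})\le8\,e^{9\epsilon'+80L\epsilon}.
\end{equation}
By (\ref{eps}), both exponents are at most $1/9$, and $8e^{1/9}<9$. So the bound $9$ holds at all depths. Subtracting the weight $8$ of the bare root proves (\ref{KP}).

The last step is the usual deletion argument for polymer gases \cite{GK}. Let $\omega(C)$ be the sum of $z(n)$ over the connected $n$ with $C(n)=C$. Isolating the component that contains $v\in U$ gives
\begin{equation}
Z(U)=Z(U\setminus\{v\})+\sum_{C:\ v\in C\subseteq U}\omega(C)\,Z(U\setminus C),
\end{equation}
while (\ref{zn}) and (\ref{KP}) give $\sum_{C\ni v}2^{|C|}|\omega(C)|\le1$. Start from $Z(\emptyset)=1$, and assume that, for all sets smaller than $U$, $Z$ is positive and at most doubles when a site is deleted. Then $0<Z(U\setminus C)\le2^{|C|-1}Z(U\setminus\{v\})$, and so
\begin{equation}
Z(U)\ge\tfrac12\,Z(U\setminus\{v\})>0 .
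\end{equation}
By induction $Z(V)>0$. Hence (\ref{dec2}) is a separable decomposition, and the statement (\ref{cond}) is proved.

\subsection{The decoherence temperature}

Let $\alpha_*(r)$ be the value of $\alpha$ that gives equality in (\ref{cond}). For large $r$ one has $\alpha_*\le\frac12\ln r$, and then (\ref{cond}) gives $\alpha_*\ge\frac12\ln r-2\ln\ln r-O(1)$. Since $a/T_c\ge4\alpha_*$, the proof of (\ref{main}) is complete. In particular,
\begin{equation}\label{asym}
T_c=(1+o(1))\,\frac{a}{2\ln(a/b)}\qquad(a/b\to\infty).
\end{equation}
The function $\alpha_*(r)/\ln(1+r)$ is positive and continuous, and it tends to $1/2$. Therefore $T_c$ lies between two universal multiples of $a/\ln(1+r)$ for \emph{all} $r\ge1$.

The result covers spin stars, of which the trimer is the case with two arms, and Lieb--Mattis magnets with unequal sublattices. It also covers any $z$-coordinated lattice in which each link is replaced by $n$ spins coupled equally to its two ends, for which $r=nz/2$. Moreover, (\ref{main}) survives the addition of arbitrary couplings inside the sublattices, of total strength at most $b$ per spin. These leave (\ref{cut}) unchanged and only replace $b$ by $2b$ in (\ref{hyp}).

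Two further consequences follow. The factor $2$ in the general bound (\ref{cut}) cannot be lowered. Also, to leading order, full separability sets in at the same temperature at which the negativity between the two sublattices vanishes.

\section{Entanglement measure and trimer compounds}\label{sec:tri}

The measure was applied in \cite{DFS} to two neighbouring spins. A rotation-invariant pair with singlet weight $f$ is separable exactly when $f\le1/2$ \cite{Werner}. Averaging over rotations preserves separability and does not increase the distance, so $\mathcal E=(2/\sqrt3)\max[0,f-1/2]$.

This quantity has an optimal bound in any Heisenberg magnet. Fix a spin $v$, and let $H_v$ consist of the terms of $H$ that contain it. Let $\rho_0$ be the thermal state of $H-H_v$, in which $v$ is maximally mixed and uncorrelated with the rest. The relative entropy $D$ satisfies
\begin{equation}
D(\rho\|\rho_0)+D(\rho_0\|\rho)=\Tr(\rho-\rho_0)(\ln\rho-\ln\rho_0)=-\beta\Tr\rho H_v .
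\end{equation}
Let $f$ be the largest singlet weight among the pairs containing $v$, and suppose that $f>1/2$. Every $\langle\vec S_v\cdot\vec S_w\rangle$ lies between $1/4-f$ and $1/4$, so the right side is at most $\beta J_v(f-1/4)$. Now measure the singlet projector of the maximizing pair, whose mean in $\rho_0$ is $1/4$. By monotonicity of $D$ \cite{Lind}, the left side is at least $(f-1/4)\ln[3f/(1-f)]$. Hence $3f/(1-f)\le e^{\beta J_v}$, and for every $w$,
\begin{equation}\label{pair}
\mathcal E(\rho_{vw})\le\frac1{\sqrt3}\max\Big[0,\frac{e^{J_v/T}-3}{e^{J_v/T}+3}\Big].
\end{equation}
Equality holds for the antiferromagnetic dimer at every temperature.

In a chain of trimers with couplings $J$ and $J_{\rm int}$, an end spin of a trimer has $J_v\le J+|J_{\rm int}|$. Every pair containing such a spin is therefore separable above $0.911\,(J+|J_{\rm int}|)$, whatever the length of the chain. This is incompatible with the pair temperature $1.33J$ found in \cite{DFS} for $J_{\rm int}=0$. There, one Cartesian component of the correlation and the full scalar product were treated as the same quantity.

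The isolated trimer, $H=J\,\vec S_2\cdot(\vec S_1+\vec S_3)$, can be solved as a three-spin system. Averaging over rotations and over the exchange $1\leftrightarrow3$ preserves separability and is an orthogonal projection. So both $\rho$ and the nearest separable state have the form
\begin{equation}
\frac18\Big[1+\frac x3(\vs_1\cdot\vs_2+\vs_2\cdot\vs_3)+\frac y3\,\vs_1\cdot\vs_3\Big],
\end{equation}
and squared distances within this family equal $(2\Delta x^2+\Delta y^2)/24$. A pure product state is averaged to $x=\vec s_2\cdot(\vec s_1+\vec s_3)/2$ and $y=\vec s_1\cdot\vec s_3$. These points fill the convex region
\begin{equation}\label{parab}
2x^2-1\le y\le1 ,
\end{equation}
which is therefore the separable set. It is a section of the set determined by Eggeling and Werner \cite{EW}.

The levels $-J$, $0$ and $J/2$ have degeneracies $2$, $2$ and $4$, and on them $(x,y)=(-2,1)$, $(0,-3)$ and $(1,1)$. With $g=e^{J/2T}$, it follows that
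\begin{equation}
x=-\frac{2(g^3-1)}{g^3+g+2},\qquad y=\frac{g^3-3g+2}{g^3+g+2},
\end{equation}
and (\ref{parab}) becomes $3g^4-12g+1\le0$. For $g>1$ this quartic has the single root $g\simeq1.5586$, so $T_c\simeq1.127J$. Since $y\le1$, the nearest separable state below $T_c$ lies on the parabola, and
\begin{equation}
\mathcal E(\rho)^2=\frac1{24}\min_{|t|\le1}\big[2(x-t)^2+(y+1-2t^2)^2\big]\qquad(T<T_c).
\end{equation}
Neighbouring spins are entangled only for $x<-1$, that is, for $g^3-g-4>0$, or $T<0.854J$. The values for the two compounds, with the couplings quoted in \cite{DFS} and with $J_{\rm int}$ neglected, are:
\begin{center}
\begin{tabular}{lcccc}
\hline
compound & $J$ (K) & \ pair threshold (K)\ & \ $T_c$ (K)\ & \ Ref.~\cite{DFS} (K)\\
\hline
$\mathrm{2b.3CuCl_2.2H_2O}$ & 20.0 & 17.1 & 22.5 & 26.6\\
$\mathrm{(3MAP)_2Cu_2Cl_8}$ & 30.2 & 25.8 & 34.0 & 40.2\\
\hline
\end{tabular}
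\end{center}

For the equilateral trimer one has $x=y=-\tanh(3J/4T)$, and (\ref{parab}) gives $T_c=3J/(2\ln3)$, in agreement with \cite{Kamp}. There $\Theta=J/2$, so the constant $1.629$ in (\ref{CW}) cannot be raised above $3/\ln3\simeq2.731$.

\section{Conclusions}\label{sec:con}

The proportionality between decoherence temperature and exchange, proposed in \cite{DFS} for one trimer, has been extended to magnets of any size. The conjectured protection by exchange holds in the form of the bounds (\ref{CW}) and (\ref{cut}), which need no symmetry and do not decrease when an antiferromagnetic coupling is increased. For antiferromagnets with equivalent spins, $T_c$ is of the order of the Curie--Weiss temperature. For lattices with two coordination numbers the proportionality acquires a logarithm, and (\ref{asym}) gives $T_c$ with its exact leading constant.

Some limitations remain. The number $4400$ in (\ref{cond}) has not been optimized, so that condition improves on (\ref{kiani}) only for very large $r$. The optimal constants in (\ref{homog}) are not known. For coupled trimers, only bounds on $T_c$ have been obtained.

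\end{document}
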